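\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cy}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\OA}{\mathcal O^{\epsilon,A}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\title{Length estimates for paths of positive Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
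The phase of a positive Lagrangian in an almost Calabi-Yau manifold takes values in $(-\pi/2,\pi/2)$. Solomon and Yavetz proved that the $L^2$ path metric on positive Lagrangians is non-degenerate when the phase is kept away from both ends of this interval, the ambient manifold is compact, and the relative K\"ahler class is rational up to scale. We remove the last two hypotheses and show that it suffices to keep the phase away from one end, which may vary from place to place. Moreover, we bound the path metric from below by a power of the Hausdorff distance, with the optimal exponent. The same holds for the $L^p$ metrics.

The proof averages minimax values of generating functions over a family of paraboloids. The Morse index of a minimax critical point supplies the missing bound on the phase. A blow-up argument for integral currents shows that a short path cannot leave the Weinstein neighborhood in which the generating functions are defined.
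\end{abstract}

\maketitle
\pagestyle{plain}
\tableofcontents

\section{Introduction}
Let $(X,J,\omega)$ be a K\"ahler manifold of complex dimension $n$ with metric $g$, and let $\Omega$ be a holomorphic volume form on $X$. We do not assume that this almost Calabi-Yau manifold is compact or complete. If an oriented Lagrangian $\Gamma\subset X$ is \emph{positive}, meaning $\re\Omega|_\Gamma>0$, then it has a \emph{phase} $\theta_\Gamma:\Gamma\to(-\pi/2,\pi/2)$ determined by
\[
\tan\theta_\Gamma=\frac{\im\Omega|_\Gamma}{\re\Omega|_\Gamma}.
\]

Fix an exact isotopy class $\OO$ of closed connected positive Lagrangian submanifolds. All paths in $\OO$ will be piecewise smooth. If a path $\gamma=(\Gamma_t)_{t\in[0,1]}$ is parameterized by embeddings with velocity $v_t$, its derivative is the function $h_t\in C^\infty(\Gamma_t)$ such that $dh_t=i_{v_t}\omega|_{\Gamma_t}$ and $\int_{\Gamma_t}h_t\re\Omega=0$. For $1\le p<\infty$, set
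\[
\ell_p(\gamma)=\int_0^1\left(\int_{\Gamma_t}|h_t|^p\re\Omega\right)^{1/p}dt.
\]
Then $\ell_2$ is the length with respect to the Riemannian metric $G$ of Solomon~\cite{So13,So14}. It is not known whether distinct points of $\OO$ can be joined by arbitrarily short paths. Solomon-Yavetz~\cite[Theorem~1.1]{SoYa26} ruled this out for paths of \emph{$\epsilon$-positive} Lagrangians, those with $\epsilon|\tan\theta_\Gamma|<1$, provided that $X$ is compact and $[\omega]\in H^2(X,\Gamma;\R)$ is a multiple of a rational class.

We separate the two inequalities that make up $\epsilon$-positivity. Let $\epsilon>0$ and let $A=(A_+,A_-)$ be a pair of closed subsets of $X$. Call a positive Lagrangian $\Gamma$ \emph{$(\epsilon,A)$-positive} if
\[
\epsilon\tan\theta_\Gamma<1\ \text{ on }\Gamma\cap A_+,\qquad \epsilon\tan\theta_\Gamma>-1\ \text{ on }\Gamma\cap A_-.
\]
Such Lagrangians form an open subset $\OA\subset\OO$. Say that $A$ \emph{covers} a set if the interiors of $A_+$ and $A_-$ do. Write $d_H$ for the Hausdorff distance of $g$.

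\begin{tm}\label{tm:main}
Let $\Gamma_0\in\OA$, suppose $A$ covers $\Gamma_0$, and let $1\le p<\infty$. There is $c>0$ such that for every $\Gamma_1\in\OA$ and every path $\gamma$ in $\OA$ from $\Gamma_0$ to $\Gamma_1$,
\begin{equation}\label{eq:main}
\ell_p(\gamma)\ge c\,\min\{1,d_H(\Gamma_0,\Gamma_1)\}^{2+n/p}.
\end{equation}
The exponent cannot be lowered. In particular, if $A$ covers $X$, then $G$ induces a non-degenerate path metric on each component of $\OA$.
\end{tm}

Taking $A=(X,X)$ gives the theorem of Solomon-Yavetz without the compactness and rationality hypotheses. Taking $A=(X,\emptyset)$ gives non-degeneracy under the single inequality $\epsilon\tan\theta_\Gamma<1$, so the phase may come arbitrarily close to $-\pi/2$ anywhere. We do not settle the question of non-degeneracy on all of $\OO$. However, Theorem~\ref{tm:main} shows that degeneration requires the phase to approach both extremes at the same place.

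\begin{cy}\label{cy:both}
Let $\Gamma_0\ne\Gamma_1$ in $\OO$, and let $\gamma_j=(\Gamma^j_t)$ be paths in $\OO$ from $\Gamma_0$ to $\Gamma_1$ with $\ell_p(\gamma_j)\to0$. Then there is $x\in\Gamma_0$ such that for every neighborhood $U$ of $x$ in $X$,
\[
\sup_{j,t}\,\sup_{\Gamma^j_t\cap U}\theta_{\Gamma^j_t}=\frac\pi2,\qquad \inf_{j,t}\,\inf_{\Gamma^j_t\cap U}\theta_{\Gamma^j_t}=-\frac\pi2.
\]
\end{cy}

A separate and much shorter argument allows both extremes at the same place, at the price of an integral bound. It too contains the theorem of Solomon-Yavetz.

\begin{tm}\label{tm:integral}
For every $\Lambda>0$, the metric $G$ induces a non-degenerate path metric on each component of
\[
\OO_\Lambda=\left\{\Gamma\in\OO\,\left|\,\int_\Gamma\tan^2\theta_\Gamma\,\re\Omega<\Lambda\right.\right\}.
\]
\end{tm}

We deduce Theorem~\ref{tm:main} from two statements about Lagrangians near $N=\Gamma_0$. Keep the hypotheses of that theorem and give $N$ the induced metric. By Weinstein's theorem, we identify a neighborhood of $N$ in $X$ with a neighborhood of the zero section in $T^*N$, in such a way that $\omega=-d\lambda$ for the canonical $1$-form $\lambda=y\,dx$ and the cotangent fibers are tangent to $JTN$ along $N$. Let $\pi:T^*N\to N$ be the projection, and define the tubes and boxes
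\begin{align*}
W_\delta&=\{(x,y)\in T^*N : |y|\le\delta\},\\
K(x_0,r)&=\{(x,y)\in W_r : \dist(x,x_0)\le r\}.
\end{align*}
The first statement says that a Lagrangian can reach the boundary of a tube only by vacating a box of comparable size. The second says that vacating a box takes a definite length.

\begin{tm}\label{tm:confinement}
There exist $\delta_1,\eta\in(0,1]$ with the following property. Let $0<\delta\le\delta_1$, and let $\Gamma\subset W_\delta$ be a closed connected $(\epsilon,A)$-positive Lagrangian such that $\pi:\Gamma\to N$ has degree one. If $\Gamma$ meets $\partial W_\delta$, then $\Gamma\cap K(x_0,\eta\delta)=\emptyset$ for some $x_0\in N$.
\end{tm}

\begin{tm}\label{tm:cost}
There exist $\delta_2,c>0$ with the following property. Let $\gamma$ be a path in $\OA$ that starts at $N$, consists of Lagrangians contained in $W_{\delta_2}$, and ends at a Lagrangian disjoint from $K(x_0,r)$, where $x_0\in N$ and $0<r\le\delta_2$. Then $\ell_p(\gamma)\ge cr^{2+n/p}$.
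\end{tm}

\subsection{Context}
The proof in~\cite{SoYa26} uses quantization to construct maps with bounded derivative that separate Lagrangians. We adopt the strategy of bounding length by means of Lipschitz functionals. The derivative bound of~\cite{SoYa26} rests on the pointwise inequality $\vol_\Gamma\le C\re\Omega|_\Gamma$, which is lost as soon as the phase approaches either of $\pm\pi/2$. Thus, Theorem~\ref{tm:main} calls for functionals whose derivatives see only the part of $\Gamma$ where this inequality survives.

In related settings, non-degeneracy has been proved using geodesics. This was done by Chen~\cite{Ch00} for K\"ahler potentials, by Chu-Collins-Lee~\cite{CCL21} for almost calibrated $(1,1)$-forms of hypercritical phase, and by Solomon-Yuval~\cite{SoYu17} for $O_n$-invariant spheres in Milnor fibers. Geodesics in $\OO$ are not known to exist in general. They correspond to families of special Lagrangian cylinders~\cite{SoYu20}, and the continuation of such families is the subject of conjectures of Kapota-Solomon~\cite{KaSo26}. Our argument makes no use of geodesics. For the Hofer and spectral metrics, Chass\'e~\cite{Cha21} obtained control of the Hausdorff distance under bounds of curvature type.

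Theorem~\ref{tm:cost} is modeled on the Alexandrov-Bakelman-Pucci method in the form used by Cabr\'e~\cite{Ca97} and Savin~\cite{Sa07}. Since our Lagrangians need not be graphs, contact points are replaced by the minimax critical points of Viterbo~\cite{Vi92}. A link between that method and symplectic topology was found by Viterbo in~\cite{Vi00}. Integration over a family of test Lagrangians appears in the work of \c{C}ineli-Ginzburg-G\"urel~\cite{CGG21}, and detecting points of a Lagrangian by perturbing minimax values is the idea behind the $\gamma$-support~\cite{Vi22}. The use of the index of an intersection point to compare phases goes back to Thomas-Yau~\cite{ThY02}.

The lower volume bound used for Theorem~\ref{tm:confinement} is an adaptation of a lemma of Neves~\cite{Ne07}. Li~\cite{Li22} and Li-Sz\'ekelyhidi~\cite{LiSz24} combine bounds of this kind with the convergence of Lagrangians as currents. The second order operator in the proof of Theorem~\ref{tm:integral} is closely related to the operator $dd^\Lambda$ of Tseng-Yau~\cite{TsY12}.

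\subsection{Outline}
Section~\ref{sec:conf} constructs a closed form near $N$ that dominates the volume of $(\epsilon,A)$-positive Lagrangians. This yields volume and diameter bounds, and Theorem~\ref{tm:confinement} follows by blowing up. Section~\ref{sec:minimax} relates the phase to the Hessian of a generating function. The resulting estimate on the derivative of minimax values, Proposition~\ref{pr:der}, implies Theorem~\ref{tm:cost}. Section~\ref{sec:pfs} contains the proofs of Theorem~\ref{tm:main}, Corollary~\ref{cy:both} and Theorem~\ref{tm:integral}.

The letters $c,C$ denote positive constants that may change from line to line. They depend on $X,N,\epsilon,A,p$ and on choices made once and for all, but never on a variable Lagrangian, path, point or radius. Open balls in $N$ are denoted by $B(x,r)$.

\section{A confinement theorem}\label{sec:conf}
The goal of this section is Theorem~\ref{tm:confinement}. For integral currents, we refer to~\cite{Si83}.

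\subsection{Preliminary lemmas}
By~\cite{HaL82}, there is a smooth function $\varrho:X\to\R_{>0}$ such that every positive Lagrangian satisfies
\begin{equation}\label{eq:polar}
\Omega|_\Gamma=e^{\ii\theta_\Gamma}\varrho\vol_\Gamma.
\end{equation}
Since $A$ covers $N$, a partition of unity gives a smooth $\chi:N\to[-1,1]$ such that $N_\pm=\supp(1\mp\chi)$ lies in the interior of $A_\pm$. The interiors of $N_+$ and $N_-$ cover $N$. Choose $R>0$ such that $W_{2R}$ lies in the Weinstein neighborhood and
\begin{equation}\label{eq:sides}
\pi^{-1}(N_\pm)\cap W_{2R}\subset A_\pm.
\end{equation}
Let $I$ be the homotopy operator on forms given by radial contraction of the fibers. So,
\[
\alpha=\pi^*(\alpha|_N)+dI\alpha+Id\alpha.
\]
The values of $I\alpha$ along a fiber depend only on those of $\alpha$ along that fiber, and $|I\alpha|=O(|y|)$.

\begin{lm}\label{lm:Xi}
There is a closed $n$-form $\Xi$ on $W_{2R}$ such that $\Xi|_\Gamma\ge\vol_\Gamma$ for every $(\epsilon,A)$-positive Lagrangian $\Gamma\subset W_{2R}$.
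\end{lm}
\begin{proof}
Pull $\chi$ back to $W_{2R}$ and put
\[
\tau=\chi\im\Omega-I(d\chi\wedge\im\Omega).
\]
The $(n+1)$-form $d\chi\wedge\im\Omega$ is closed and restricts to zero on $N$, so $d\tau=0$. Consider $\Xi'=\re\Omega+s\tau$ with $0<s\le\epsilon/2$.

Over $N_+\cap N_-$, we have $\epsilon|\tan\theta_\Gamma|<1$ by~\eqref{eq:sides}. Hence $\re\Omega|_\Gamma\ge c\vol_\Gamma$ there, and the same holds for $\Xi'$ once $s$ is fixed sufficiently small. Over $N\setminus N_-$, we have $\chi\equiv-1$ and $\tau=-\im\Omega$, so
\[
\Xi'|_\Gamma=(\cos\theta_\Gamma-s\sin\theta_\Gamma)\varrho\vol_\Gamma.
\]
Since $N\setminus N_-\subset N_+$, the phase here lies in the compact interval $[-\pi/2,\arctan(1/\epsilon)]$, on which $\cos\theta-s\sin\theta$ is positive. The region over $N\setminus N_+$ is symmetric. A large multiple of $\Xi'$ is therefore as required.
\end{proof}

\begin{df}
A closed connected $(\epsilon,A)$-positive Lagrangian $\Gamma\subset W_R$ is \emph{admissible} if $\pi:\Gamma\to N$ has degree one.
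\end{df}

The next proof follows the isoperimetric argument of Neves~\cite{Ne07}, with $\Xi$ in place of $\re\Omega$.

\begin{lm}\label{lm:density}
There is $r_0>0$ such that in an admissible Lagrangian, every intrinsic ball of radius $r\le r_0$ has volume at least $cr^n$. Moreover, admissible Lagrangians have intrinsic diameter at most $C$.
\end{lm}
\begin{proof}
Choose finitely many closed coordinate balls in the interior of $W_{2R}$, and $r_0>0$, such that each $g$-ball of radius $r_0$ centered in $W_R$ lies in one of them. The form $\Xi$ is exact near each coordinate ball. Let $U_r$ be the intrinsic ball of radius $r\le r_0$ about a given point of an admissible $\Gamma$, and let $v(r)=\vol(U_r)$. Since $\int_\Gamma\Xi>0$, we have $U_r\ne\Gamma$. For $n=1$, this gives $v(r)\ge r$.

Let $n\ge2$. By slicing~\cite[\S28]{Si83}, for almost every $r$ the boundary $\partial[U_r]$ is an integral cycle of mass at most $v'(r)$. By the isoperimetric inequality~\cite[Theorem~30.1]{Si83}, it bounds an integral current $Y$ of mass at most $Cv'(r)^{n/(n-1)}$. Applying the nearest point projection, we may assume $Y$ is supported in the coordinate ball. Then
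\[
v(r)\le\int_{U_r}\Xi=Y(\Xi)\le Cv'(r)^{n/(n-1)}.
\]
Thus, the positive non-decreasing function $v^{1/n}$ has derivative at least $c$ almost everywhere, which proves the first claim.

Finally, $\vol(\Gamma)\le\int_\Gamma\Xi=\int_N\Xi$. A minimizing geodesic of length $2jr_0$ passes through the centers of $j+1$ disjoint open balls of radius $r_0$, so $j\le C$.
\end{proof}

\begin{lm}\label{lm:growth}
If $\Gamma\subset W_\delta$ is admissible, then for all $x\in N$ and $s\ge\delta$,
\[
\vol\left(\Gamma\cap\pi^{-1}B(x,s)\right)\le Cs^n.
\]
\end{lm}
\begin{proof}
Denote the left side by $v(s)$. Let $\phi:N\to[0,1]$ be smooth, equal to $1$ on $B(x,s)$ and supported in $B(x,2s)$, with $|d\phi|\le2/s$. Using $\Xi=\pi^*(\Xi|_N)+dI\Xi$ and Stokes' theorem, we obtain
\[
v(s)\le\int_\Gamma\phi\,\Xi=\int_N\phi\,\Xi-\int_\Gamma d\phi\wedge I\Xi\le C_1s^n+C_1\frac\delta sv(2s)
\]
for a constant $C_1\ge1$. Put $C_2=2^{n+1}C_1$. The number $M=\sup_{s\ge C_2\delta}v(s)/s^n$ is finite and satisfies $M\le C_1+M/2$. So, $M\le2C_1$. For $\delta\le s\le C_2\delta$, use $v(s)\le v(C_2\delta)\le MC_2^ns^n$.
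\end{proof}

\subsection{Blow-up and proof}
\begin{proof}[Proof of Theorem~\ref{tm:confinement}]
If the theorem fails, there are $\varepsilon_j\to0$ and admissible $\Gamma_j\subset W_{\varepsilon_j}$ such that $\Gamma_j$ meets $K(x,\varepsilon_j/j)$ for every $x\in N$ and contains a point $w_j\in\partial W_{\varepsilon_j}$. We pass to subsequences freely. Assume $x_j=\pi(w_j)$ converges, take oriented coordinates on $N$ near the limit, and use the associated cotangent coordinates $(x,y)\in\R^n\times\R^n$. Let $Z_j$ be the current of integration over the image of $\Gamma_j$ under
\[
(x,y)\mapsto\varepsilon_j^{-1}(x-x_j,y).
\]
Balls and masses are now Euclidean. The $Z_j$ are supported in a fixed slab $\{|y|\le C\}$. For each $s\ge1$ and all large $j$, the current $Z_j$ has no boundary in $\{|x|<s\}$, and its mass there is at most $Cs^n$ by Lemma~\ref{lm:growth}. By the Federer-Fleming compactness theorem~\cite[Theorem~27.3]{Si83}, the $Z_j$ converge to an integer multiplicity rectifiable cycle $Z$ in the slab, with mass measure satisfying
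\begin{equation}\label{eq:growth}
\|Z\|(\{|x|<s\})\le Cs^n,\qquad s\ge1.
\end{equation}
Let $\Pi=\R^n\times\{0\}$. The degree condition gives $\pi_*Z=[\Pi]$.

In the rescaled coordinates, the forms $\Xi_j=\varepsilon_j^{-n}\Xi$ converge locally uniformly to a constant form $\Xi_\infty$. Applying Lemma~\ref{lm:Xi} to $N$, we have $\Xi_\infty|_\Pi=b\,dx_1\wedge\cdots\wedge dx_n$ with $b>0$. Define measures by
\[
\nu_j(\phi)=Z_j(\phi\,\Xi_j),\qquad \nu(\phi)=Z(\phi\,\Xi_\infty).
\]
Then $\nu_j\to\nu$ weakly. Lemma~\ref{lm:Xi} gives $\|Z_j\|\le C\nu_j$, so lower semicontinuity of mass gives
\begin{equation}\label{eq:dominate}
\|Z\|\le C\nu.
\end{equation}
If $w$ is the limit of a sequence of points of $\supp Z_j$, then Lemma~\ref{lm:density} implies that the closed balls about $w$ satisfy
\begin{equation}\label{eq:lower}
\nu(\overline B_s(w))\ge\limsup_j\nu_j(\overline B_s(w))\ge cs^n,\qquad s>0.
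\end{equation}
This applies to every $w\in\Pi$, because $\Gamma_j$ meets all the boxes $K(x,\varepsilon_j/j)$. It also applies to the limit $w_\infty\notin\Pi$ of the rescaled points $w_j$.

Since $Z$ is integer multiplicity rectifiable, its restriction to $\Pi$ is $m[\Pi]$ for a locally integrable function $m:\Pi\to\Z$. The part of $\nu$ carried by the complement of $\Pi$ is singular with respect to Lebesgue measure on $\Pi$. By differentiation of measures, for almost every $w\in\Pi$,
\[
\lim_{s\to0}\frac{\nu(\overline B_s(w))}{\vol(\Pi\cap\overline B_s(w))}=b\,m(w).
\]
So, \eqref{eq:lower} forces $m>0$, and hence $m\ge1$, almost everywhere.

Set $Z'=Z-[\Pi]$ and $\nu'(\phi)=Z'(\phi\,\Xi_\infty)$. Then $\partial Z'=0$ and $\pi_*Z'=0$. Furthermore, $\|Z'\|\le C\nu'$. Indeed, off $\Pi$ this is~\eqref{eq:dominate}, and on $\Pi$ it follows from $m-1\ge0$. Write $\Xi_\infty=b\,dx_1\wedge\cdots\wedge dx_n+d\beta$, where the coefficients of $\beta$ are linear functions of $y$ and thus bounded on the slab. Let $v(s)=\nu'(\{|x|<s\})$, and take a cutoff $\phi(x)$ as in the proof of Lemma~\ref{lm:growth}. Then
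\[
v(s)\le Z'(\phi\,\Xi_\infty)=-Z'(d\phi\wedge\beta)\le\frac Csv(2s).
\]
Iterating $n+1$ times and using~\eqref{eq:growth}, we get $v(s)\le C/s$ for $s\ge1$. As $v$ is non-negative and non-decreasing, it vanishes. Thus $Z=[\Pi]$, contradicting~\eqref{eq:lower} at $w_\infty$.
\end{proof}

\section{Derivative of minimax values}\label{sec:minimax}
We turn to Theorem~\ref{tm:cost}. Throughout the section, $\gamma=(\Gamma_t)_{t\in[0,1]}$ is a path in $\OA$ with $\Gamma_0=N$ and $\Gamma_t\subset W_{\delta_2}$, where $\delta_2\le R$ is chosen below independently of $\gamma$. Each $\Gamma_t$ is then admissible. Reparameterizing, which preserves $\ell_p$, we may assume $\gamma$ is smooth.

\subsection{Background on generating functions}
Let $f_t:N\to T^*N$ parameterize $\Gamma_t$, with $f_0$ the zero section. By Cartan's formula, $\frac{d}{dt}f_t^*\lambda=d(\lambda(\dot f_t)-h_t\circ f_t)$. So, the function $z_t$ on $\Gamma_t$ defined by
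\begin{equation}\label{eq:z}
z_t\circ f_t=\int_0^t\left(\lambda(\dot f_s)-h_s\circ f_s\right)ds
\end{equation}
is a primitive of $\lambda|_{\Gamma_t}$. Since $|\lambda|\le C|y|$, Lemma~\ref{lm:density} provides $D>0$, independent of $\gamma$ and $\delta_2$, such that
\begin{equation}\label{eq:osc}
\max z_t-\min z_t\le D\delta_2.
\end{equation}

The graphs of the $z_t$ form a Legendrian isotopy of the zero section in $T^*N\times\R$. We apply to it the path lifting theorem for generating functions of Sikorav and Chekanov~\cite{Sik87,Che96}; see also~\cite{Th99}.

\begin{lm}\label{lm:gf}
There exist a non-degenerate quadratic form $Q$ on some $\R^k$ and a smooth family $S_t:N\times\R^k\to\R$ such that:
\begin{enumerate}
\item $S_0(x,\xi)=Q(\xi)$, and $S_t=Q$ outside a compact set.
\item Zero is a regular value of $\partial_\xi S_t$, and $(x,\xi)\mapsto(x,\partial_xS_t)$ is a diffeomorphism from $\Sigma_t=\{\partial_\xi S_t=0\}$ to $\Gamma_t$ that identifies $S_t|_{\Sigma_t}$ with $z_t$.
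\end{enumerate}
\end{lm}

The theorem is sometimes stated with $\partial_\xi(S_t-Q)$ merely bounded. Cutting off $S_t-Q$ at a large scale in $\xi$ then gives~(a) without changing $\Sigma_t$. We identify $\Sigma_t$ with $\Gamma_t$. Differentiating the identity $S_t=z_t$ along the trajectories of $f_t$ and comparing with~\eqref{eq:z}, we find
\begin{equation}\label{eq:HJ}
\partial_tS_t|_{\Sigma_t}=-h_t.
\end{equation}

For $u\in C^\infty(N)$, the critical points of $F=S_t-u$ are the intersections of $\Gamma_t$ with the graph of $du$, and non-degeneracy amounts to transversality. Let $k_-$ be the index of $Q$. For large $L$,
\[
H_{n+k_-}(\{F\le L\},\{F\le-L\};\Z/2)\cong H_n(N;\Z/2)=\Z/2.
\]
Let $\mu(F)$ be the infimum of the levels $l$ such that the generator can be represented in $\{F\le l\}$. The following properties are standard consequences of minimax and Morse theory~\cite[\S2]{Vi92}.

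\begin{lm}\label{lm:minimax}
For functions $F,F'$ of the above form, the following hold.
\begin{enumerate}
\item $\mu(F)$ is a critical value of $F$. If all critical points at this level are non-degenerate, one of them has index $n+k_-$.
\item $|\mu(F)-\mu(F')|\le\sup|F-F'|$.
\item $\mu(Q-u)=\max(-u)$.
\end{enumerate}
\end{lm}

\subsection{Phase and Morse index}
We need a formula for the phase in terms of the Hessian of $S_t$, with estimates independent of $k$. It is a variant of the classical description of the Maslov index by signatures~\cite{Ho71}.

Let $E$ be a Euclidean space of dimension $n$, and let $P$ be the orthogonal projection of $E\oplus\R^k$ onto $E$. Let $\mathcal S$ be the set of symmetric operators on $E\oplus\R^k$ that are injective on $\R^k$. For $H\in\mathcal S$, the complexified operator $P+\ii H$ satisfies
\begin{equation}\label{eq:accretive}
\re\langle(P+\ii H)w,w\rangle=|Pw|^2.
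\end{equation}
It follows that its eigenvalues are non-zero and have non-negative real part. Let $\Theta(H)$ be the sum of their arguments, taken in $[-\pi/2,\pi/2]$ and counted with algebraic multiplicity. Thus, $\Theta:\mathcal S\to\R$ is a continuous branch of $\arg\det(P+\ii H)$.

\begin{lm}\label{lm:Theta}
Let $H\in\mathcal S$.
\begin{enumerate}
\item The space $H^{-1}(E)$ has dimension $n$. The determinant of the map $P+\ii H:H^{-1}(E)\to E\otimes\C$, with respect to real bases of $H^{-1}(E)$ and $E$, has argument $\Theta(H)-k\pi/2$ modulo $\pi$.
\item If $B$ is a symmetric operator on $E$, extended by zero, then $H+B\in\mathcal S$ and $|\Theta(H+B)-\Theta(H)|\le n\|B\|$.
\item If $H$ is invertible, then $\Theta(H)<\frac\pi2(\sign H+n)$, where $\sign$ denotes the signature.
\end{enumerate}
\end{lm}
\begin{proof}
(a) The map $(1-P)H$ is onto $\R^k$ because its adjoint is injective, and its kernel is $H^{-1}(E)$. Extend a basis of this kernel to a real basis of the domain, and use a basis of the target adapted to $E\oplus\R^k$. Then $P+\ii H$ is block triangular. One diagonal block is the map in the statement, and the other is $\ii$ times a real invertible $k\times k$ matrix.

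(b) The operators $H+sB$ agree with $H$ on $\R^k$, so they lie in $\mathcal S$. Let $M=(P+\ii(H+sB))^{-1}$. For $v\in E\otimes\C$, equation~\eqref{eq:accretive} gives $|PMv|^2=\re\langle v,PMv\rangle$. Hence $\|PMP\|\le1$, and
\[
\left|\frac d{ds}\Theta(H+sB)\right|=|\re\tr(PMPB)|\le n\|B\|.
\]

(c) Let $b_1,\ldots,b_n\in\R$ be the eigenvalues of $PH^{-1}|_E$. For $s\in[0,1]$,
\[
\det(sP+\ii H)=\det(\ii H)\prod_{i=1}^n(1-\ii sb_i)\ne0.
\]
The eigenvalues of $sP+\ii H$ have non-negative real part, so the sum of their arguments is continuous in $s$. At $s=0$, it equals $\frac\pi2\sign H$. Therefore, $\Theta(H)=\frac\pi2\sign H-\sum_i\arctan b_i$.
\end{proof}

Fix $\kappa>0$ with $|\theta_N|\le\pi/2-3\kappa$. The Levi-Civita connection of $N$ gives identifications
\[
T_{(x,y)}T^*N\cong T_xN\oplus T_x^*N\cong T_xN\otimes\C,\qquad(v,\alpha)\mapsto v+\ii\alpha^\sharp,
\]
under which $\omega$ is the standard symplectic form. Let $\widehat\Omega$ be the $n$-form on $T^*N$ given at $(x,y)$ by the complex multilinear extension of $\Omega|_{T_xN}$. Our choice of Weinstein neighborhood ensures that $\widehat\Omega=\Omega$ at points of $N$. Neither form vanishes on a Lagrangian plane. By compactness of the Lagrangian Grassmannian, there is $R'\in(0,R]$ such that on every Lagrangian plane at a point of $W_{R'}$, the ratio $\Omega/\widehat\Omega$ has argument in $(-\kappa,\kappa)$. We require $\delta_2\le R'$.

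\begin{pr}\label{pr:phase}
Let $u\in C^\infty(N)$ satisfy $n\|\nabla^2u\|\le\kappa$. If $w\in\Gamma_t$ is a non-degenerate critical point of $S_t-u$ of index $n+k_-$, then $\theta_{\Gamma_t}(w)<\pi/2-\kappa$.
\end{pr}
\begin{proof}
At $(x,\xi)\in\Sigma_t$, take $E=T_xN$ and let $H$ be the Hessian of $S_t$ for the product metric on $N\times\R^k$. Lemma~\ref{lm:gf}(b) says that $H\in\mathcal S$. The tangent space of $\Sigma_t$ is $H^{-1}(E)$, and the differential of $\Sigma_t\to T^*N$ is $P+\ii H$. By Lemma~\ref{lm:Theta}(a) and the congruence $\sign Q\equiv k\pmod2$, the argument of $\widehat\Omega|_{\Gamma_t}$ is $\theta_N\circ\pi+\Theta(H)-\frac\pi2\sign Q$ modulo $\pi$. Hence, the function
\[
e=\theta_{\Gamma_t}-\theta_N\circ\pi-\Theta(H)+\frac\pi2\sign Q
\]
takes values in $(-\kappa,\kappa)+\pi\Z$. It is continuous on the connected space $\bigcup_t\{t\}\times\Gamma_t$, and it vanishes at $t=0$ because $S_0=Q$. Since $\kappa\le\pi/6$, we conclude that $|e|<\kappa$.

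At $w$, the Hessian $H-\nabla^2u$ of $S_t-u$ is invertible with signature $\sign Q-n$. Parts~(b) and~(c) of Lemma~\ref{lm:Theta} give $\Theta(H)<\frac\pi2\sign Q+\kappa$. Thus, $\theta_{\Gamma_t}(w)<\theta_N(\pi(w))+2\kappa\le\pi/2-\kappa$.
\end{proof}

\subsection{A family of paraboloids}
Fix $\rho\in(0,1]$ such that $2\rho$ is less than the injectivity radius of $N$ and every ball of radius $2\rho$ lies in $N_+$ or in $N_-$. It suffices to prove Theorem~\ref{tm:cost} for points $x_0$ with
\begin{equation}\label{eq:side}
B(x_0,2\rho)\subset N_-.
\end{equation}
Indeed, replace $(J,\omega,\Omega)$ by $(-J,-\omega,\overline\Omega)$ and compose the Weinstein chart with $y\mapsto-y$. This preserves $g$, $\ell_p$, the tubes and the boxes. It reverses the sign of the phase, and so exchanges the roles of $A_+,N_+$ and $A_-,N_-$. We then take the smaller of the constants obtained for the two structures.

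Fix a smooth non-decreasing $\sigma:[0,\infty)\to\R$ that equals $s^2/2$ for $s\le\rho$ and is constant for $s\ge2\rho$. Fix a smooth non-increasing $\zeta:[0,\infty)\to\R$ that equals $1/4$ on $[0,1/2]$, vanishes on $[1,\infty)$, and satisfies $|\zeta'|\le1$. For $0<r\le\rho$, $q\in N$ and $s\in[0,1]$, define functions on $N$ by
\begin{gather*}
\vp_q(x)=a\,\sigma(\dist(x,q)),\qquad\psi(x)=ar^2\zeta\left(\frac{\dist(x,x_0)}r\right),\\
u_{q,s}=\vp_q-s\psi.
\end{gather*}
We have $0\le\psi\le ar^2/4$ and $|d\psi|\le ar$. The Hessian of $\dist(\cdot,x_0)$ is bounded by $C/r$ on the support of $d\psi$, so $\|\nabla^2u_{q,s}\|\le Ca$ uniformly in all parameters. Fix $a\in(0,1/3]$ so small that $n\|\nabla^2u_{q,s}\|\le\kappa$. Finally, fix $\delta_2\in(0,R']$ with
\begin{equation}\label{eq:delta2}
\delta_2<\frac{a\rho}4,\qquad(D+1)\delta_2<\frac{a\rho^2}4.
\end{equation}
From now on $r\le\delta_2$. Put
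\[
\mu_s(t,q)=\mu(S_t-u_{q,s}),\qquad l_t=\min z_t-\frac{a\rho^2}4,
\]
and define $\Phi_s:W_{\delta_2}\to N$ by
\[
\Phi_s(x,y)=\exp_x\left(-a^{-1}(y+s\,d\psi_x)^\sharp\right).
\]
The vector being exponentiated has length at most $2\delta_2/a<\rho/2$. So, $\Phi_s$ is a submersion and $\|d\Phi_s\|\le C$. On $B(q,\rho)$, the gradient of $\vp_q$ at $x$ is $-a\exp_x^{-1}q$. Hence $\Phi_s^{-1}(q)$ is the intersection of $W_{\delta_2}$ with the graph of $du_{q,s}$ over $B(q,\rho)$, and it lies over $B(q,\rho/2)$.

\begin{lm}\label{lm:local}
The level $l_t$ is not a critical value of $S_t-u_{q,s}$, and the critical points above it are precisely the points of $\Gamma_t\cap\Phi_s^{-1}(q)$. Moreover, $\mu_s(t,q)>l_t$.
\end{lm}
\begin{proof}
A critical point $w=(x,y)\in\Gamma_t$ has value $z_t(w)-\vp_q(x)+s\psi(x)$. If $x\in B(q,\rho)$, then $w\in\Phi_s^{-1}(q)$. So, $\vp_q(x)<a\rho^2/8$ and the value exceeds $l_t$. Otherwise $\vp_q(x)\ge a\rho^2/2$, and by~\eqref{eq:osc} and~\eqref{eq:delta2} the value is at most
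\[
\min z_t+(D+1)\delta_2-\frac{a\rho^2}2<l_t.
\]
This proves the first assertion. By Lemma~\ref{lm:minimax}, the function $t\mapsto\mu_s(t,q)-l_t$ is continuous and never zero. It is positive at $t=0$, since $\mu_s(0,q)\ge-u_{q,s}(q)\ge0>l_0$.
\end{proof}

\subsection{The derivative of \texorpdfstring{$\mu_s$}{mu}}
By Lemma~\ref{lm:minimax}(b), each $\mu_s$ is Lipschitz on $[0,1]\times N$. Write $B_0=B(x_0,r/2)$.

\begin{pr}\label{pr:der}
Assume~\eqref{eq:side}. For each $s\in[0,1]$ and almost every $t$,
\[
\int_{B_0}|\partial_t\mu_s(t,\cdot)|^p\vol_N\le C\int_{\Gamma_t}|h_t|^p\re\Omega.
\]
\end{pr}
\begin{proof}
The pairs $(t,q)$ for which $q$ is a critical value of $\Phi_s|_{\Gamma_t}$ form a compact set, which has measure zero by the theorems of Sard and Fubini. Take $(t,q)\in(0,1)\times B_0$ outside this set such that $\partial_t\mu_s(t,q)$ exists. Almost every pair qualifies.

By Lemma~\ref{lm:local}, the critical points of $S_t-u_{q,s}$ above level $l_t$ are non-degenerate and finite in number. For $t'$ near $t$, they continue to smooth families of non-degenerate critical points $w_i(t')$ of $S_{t'}-u_{q,s}$, each of constant index. By compactness, these exhaust the critical points above level $l_{t'}$. Let $\mu^i(t')$ be their critical values. Equation~\eqref{eq:HJ} gives
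\[
\frac{d\mu^i}{dt'}(t)=-h_t(w_i(t)).
\]
By Lemmas~\ref{lm:minimax}(a) and~\ref{lm:local}, for each $t'$ near $t$ we have $\mu_s(t',q)=\mu^i(t')$ for some $i$ such that $w_i$ has index $n+k_-$. A single $i$ occurs along a sequence $t'\to t$ with $t'\ne t$, and by continuity $\mu_s(t,q)=\mu^i(t)$ for this $i$. Taking difference quotients along the sequence, we see that $w=w_i(t)$ satisfies
\[
\Phi_s(w)=q,\qquad\partial_t\mu_s(t,q)=-h_t(w).
\]

Proposition~\ref{pr:phase} bounds the phase at $w$ from above. On the other hand, $\pi(w)\in B(x_0,2\rho)$, so $w\in A_-$ by~\eqref{eq:side} and~\eqref{eq:sides}. Therefore, $w$ belongs to
\[
Y_t=\left\{-\arctan(1/\epsilon)\le\theta_{\Gamma_t}\le\pi/2-\kappa\right\}\subset\Gamma_t.
\]
By~\eqref{eq:polar}, we have $\vol_{\Gamma_t}\le C\re\Omega$ on $Y_t$. The area formula and the bound on $d\Phi_s$ now give, for almost every $t$,
\begin{align*}
\int_{B_0}|\partial_t\mu_s(t,\cdot)|^p\vol_N&\le\int_N\ \sum_{w\in Y_t\cap\Phi_s^{-1}(q)}|h_t(w)|^p\,\vol_N(q)\\
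&\le C\int_{Y_t}|h_t|^p\vol_{\Gamma_t}\le C\int_{\Gamma_t}|h_t|^p\re\Omega.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:cost}]
As explained above, we may assume~\eqref{eq:side}. Proposition~\ref{pr:der} and Minkowski's integral inequality give
\begin{equation}\label{eq:Lip}
\|\mu_s(1,\cdot)-\mu_s(0,\cdot)\|_{L^p(B_0)}\le C\ell_p(\gamma),\qquad s=0,1.
\end{equation}
Let $q\in B_0$. Both $\psi$ and $-\vp_q$ attain their maxima at $q$, so Lemma~\ref{lm:minimax}(c) yields
\begin{equation}\label{eq:start}
\mu_1(0,q)-\mu_0(0,q)=ar^2/4.
\end{equation}
On the closure of $B(x_0,r)$, we have $|du_{q,s}|\le\frac32ar+ar\le r$. Since $\Gamma_1$ is disjoint from $K(x_0,r)$, the function $S_1-u_{q,s}$ has no critical points over this closed ball. Over the complement, it does not depend on $s$. Thus, its set of critical values is independent of $s$, and has measure zero by Sard's theorem. The continuous function $s\mapsto\mu_s(1,q)$ takes values in this set, so
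\begin{equation}\label{eq:end}
\mu_1(1,q)=\mu_0(1,q).
\end{equation}
Combining~\eqref{eq:Lip}, \eqref{eq:start} and~\eqref{eq:end}, we obtain
\[
\frac{ar^2}4\vol(B_0)^{1/p}\le C\ell_p(\gamma).
\]
Since $\vol(B_0)\ge cr^n$, the theorem follows.
\end{proof}

\section{Proofs of the main theorems}\label{sec:pfs}
\subsection{Length controls Hausdorff distance}
\begin{proof}[Proof of Theorem~\ref{tm:main}]
There is $C_0>0$ such that for $\delta\le R$, any subset of $W_\delta$ that projects onto $N$ lies within Hausdorff distance $C_0\delta$ of $N$. Let $\gamma=(\Gamma_t)$ be a path in $\OA$ from $\Gamma_0=N$ to $\Gamma_1\ne N$, and put
\[
\delta=\min\left\{\delta_1,\ \delta_2,\ \frac{d_H(\Gamma_0,\Gamma_1)}{2C_0}\right\}>0.
\]
As long as the path stays in $W_\delta$, the projection $\Gamma_t\to N$ has degree one and is therefore onto. By the choice of $\delta$, this cannot persist until $t=1$. So, there is a first time $t_*$ at which $\Gamma_t$ meets $\partial W_\delta$, and $\Gamma_t\subset W_\delta$ for $t\le t_*$. Theorem~\ref{tm:confinement} provides $x_0$ such that $\Gamma_{t_*}$ is disjoint from $K(x_0,\eta\delta)$. Applying Theorem~\ref{tm:cost} to $\gamma|_{[0,t_*]}$, we get
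\[
\ell_p(\gamma)\ge c(\eta\delta)^{2+n/p},
\]
which implies~\eqref{eq:main}. If $A$ covers $X$, the estimate applies at every $\Gamma_0\in\OA$, and the case $p=2$ gives non-degeneracy.

To see that the exponent is optimal, fix $x_0\in N$, and for $0<r\le\rho$ let
\[
u_r=a'r^2\zeta\left(\dist(\cdot,x_0)/r\right).
\]
Let $\gamma_r$ be the path of graphs of $t\,du_r$ for $t\in[0,1]$. Since $|du_r|\le a'r$ and $\|\nabla^2u_r\|\le Ca'$, and $(\epsilon,A)$-positivity is a $C^1$-open condition, we can fix $a'>0$ so that every $\gamma_r$ lies in $\OA$. The derivative of $\gamma_r$ is $-u_r\circ\pi$ plus a normalizing constant of size $O(r^{n+2})$. Hence $\ell_p(\gamma_r)\le Cr^{2+n/p}$. The final Lagrangian contains a point with $|y|\ge a'r/2$, so its Hausdorff distance from $N$ is at least $cr$. Letting $r\to0$ shows that~\eqref{eq:main} fails for any smaller exponent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cy:both}]
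Suppose there is no such point. Then each point of $\Gamma_0$ has a compact neighborhood in $X$ on which the phases of all the $\Gamma^j_t$ are uniformly bounded away from $\pi/2$, or one on which they are uniformly bounded away from $-\pi/2$. Cover $\Gamma_0$ by the interiors of finitely many of these neighborhoods. Let $A_+$ be the union of those of the first kind and $A_-$ the union of the rest. For sufficiently small $\epsilon$, every $\gamma_j$ lies in $\OA$. This contradicts~\eqref{eq:main}.
\end{proof}

\subsection{Non-degeneracy under an integral bound}
\begin{proof}[Proof of Theorem~\ref{tm:integral}]
Let $\Gamma_0\ne\Gamma_1$ in $\OO_\Lambda$. Both are closed connected $n$-manifolds, so some point of $\Gamma_1$ does not lie on $\Gamma_0$. Let $\phi\ge0$ be a smooth function with compact support in $X\setminus\Gamma_0$ that is positive at this point, and set $\beta=\phi\re\Omega$. Then $\int_{\Gamma_0}\beta=0$ and $\int_{\Gamma_1}\beta>0$.

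Wedging with $\omega$ is a pointwise isomorphism from $(n-1)$-forms to $(n+1)$-forms. So, $d\beta=\omega\wedge\alpha$ for a compactly supported form $\alpha$. Let $\gamma=(\Gamma_t)$ be a path in $\OO_\Lambda$ from $\Gamma_0$ to $\Gamma_1$. Using Cartan's formula, the vanishing of $\omega|_{\Gamma_t}$, and Stokes' theorem, we compute
\[
\frac d{dt}\int_{\Gamma_t}\beta=\int_{\Gamma_t}i_{v_t}(\omega\wedge\alpha)=\int_{\Gamma_t}dh_t\wedge\alpha=-\int_{\Gamma_t}h_t\,d\alpha.
\]
Put $M=\sup_X|d\alpha|/\varrho$ and $V=\int_{\Gamma_t}\re\Omega$, the latter being independent of $t$. By~\eqref{eq:polar} and the Cauchy-Schwarz inequality,
\[
\left|\int_{\Gamma_t}h_t\,d\alpha\right|\le M\int_{\Gamma_t}|h_t|\sec\theta_{\Gamma_t}\re\Omega\le M\sqrt{V+\Lambda}\left(\int_{\Gamma_t}h_t^2\re\Omega\right)^{1/2}.
\]
Integrating in $t$ gives
\[
0<\int_{\Gamma_1}\beta\le M\sqrt{V+\Lambda}\;\ell_2(\gamma).
\]
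Since $\beta$, $M$ and $V$ do not depend on $\gamma$, the distance from $\Gamma_0$ to $\Gamma_1$ in $\OO_\Lambda$ is positive.
\end{proof}

\end{document}
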